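\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\diag}{\mathrm{Diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The GIT walls for pairs]{The GIT walls for pairs of a hypersurface and a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24 (Primary), 14J70, 11L05, 52B20 (Secondary)}

\begin{abstract}
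We determine all the walls in the variation of GIT for pairs consisting of a hypersurface of degree $d\geq2$ and a hyperplane in $\PP^{n+1}$, in every dimension and every characteristic. Gallardo and Martinez-Garcia had placed them inside a finite set of candidates. We then show that, after an affine change of the parameter, the walls are asymptotically all the fractions of bounded height. Their number is asymptotic to $\frac{3}{2\pi^2}d^{2n+1}$ when $n$ is fixed, and it is $(d-1)^{2n+o(n)}$ as $n\to\infty$, uniformly in $d\geq3$. In characteristic zero we also determine all the intervals of stability.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space built with Geometric Invariant Theory (GIT) depends on a linearization. By the work of Dolgachev and Hu \cite{DH} and Thaddeus \cite{Th}, the semistable locus changes only when the linearization meets one of finitely many walls. Locating these walls is the first step in the study of any particular family of quotients.

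This article deals with pairs $(X,H)$, where $X\subset\PP^{n+1}$ is a hypersurface of degree $d$ and $H$ is a hyperplane. Laza posed the problem of finding the walls for plane curves \cite[\S2, (Q2)]{La}, gave an algorithm, and listed them for cubics and quintics. For arbitrary $n$ and $d$, Gallardo and Martinez-Garcia proved that the walls lie in $[0,t_{n,d}]$, where $t_{n,d}=\frac{d}{n+1}$, and that they form a subset of an explicit finite set \cite[Theorem 1.1]{GMG}. Their theorem does not tell which candidates are walls. For cubic surfaces this was settled through the geometry of the semistable pairs \cite{GMG2}, and a list for cubic threefolds appears in \cite[Proposition 5.1]{SZZ}. We know of no earlier exact description, or asymptotic count, in arbitrary dimension and degree. We give both.

Let $\mathcal R_{n,d}$ be the product of projective spaces that parametrizes the pairs. Semistability for the line bundle $\mathcal O(k,k')$ depends only on $t=k'/k$. The values of $t$ at which $(X,H)$ is semistable are the rational points of a closed interval $I(X,H)\subset[0,t_{n,d}]$ with rational endpoints, its \emph{interval of stability}. A \emph{wall} is an endpoint of a non-empty interval of stability, that is, a value at which the semistable locus changes. Write $\one=(1,\ldots,1)^T$ and
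$$\Delta_{n,d}=\{v\in\ZZ^{n+1}_{\geq0}\mid v_1+\cdots+v_{n+1}\leq d\}.$$

\begin{theorem}\label{thm:walls}
Let $n\geq1$, $d\geq2$ and $t\in[0,t_{n,d}]$. Over an algebraically closed field of any characteristic, the following are equivalent.
\begin{enumerate}[(i)]
\item The number $t$ is a wall.
\item The point $\frac{d+t}{n+2}\one\in\RR^{n+1}$ lies in the convex hull of a linearly independent subset of $\Delta_{n,d}$.
\item There is a pair with $I(X,H)=\{t\}$.
\end{enumerate}
Hence the set of walls is exactly
\begin{equation}\label{eq:walls}
[0,t_{n,d}]\cap\left\{\frac{n+2}{\one^TE^{-1}\one}-d\ \middle|\
\begin{array}{l}E\text{ is an invertible matrix with rows}\\ \text{in }\Delta_{n,d},\text{ and }\one^TE^{-1}\geq0\end{array}\right\}.
\end{equation}
\end{theorem}

One would also like to recognize a wall from the number $t$ alone. For a rational $t\in[0,t_{n,d}]$ define coprime positive integers $p,q$ and the \emph{height} $h$ by
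$$\frac{d+t}{n+2}=\frac pq,\qquad h=dq-np.$$
We always have $p\leq h\leq2p$. The next theorem gives two necessary conditions. It shows that the first is asymptotically sufficient in large degree, and that the second has the right exponential rate in large dimension.

\begin{theorem}\label{thm:heights}
Let $n\geq1$, $d\geq2$ and $t\in[0,t_{n,d}]\cap\QQ$.
\begin{enumerate}[(i)]
\item If $t$ is a wall, then $h\leq d^{n+1}$ and $\varphi(p)\leq(d-1)^{n+1}$, where $\varphi$ is Euler's function.
\item There is $C_n>0$, depending only on $n$, such that $t$ is a wall whenever
$$\Big(1-\frac{h}{d^{n+1}}\Big)\Big(1-\frac{t}{t_{n,d}}\Big)\geq C_n\,d^{-1/(4n+2)}.$$
\item For every $\varepsilon>0$ there is $n_0$, depending only on $\varepsilon$, such that $t$ is a wall whenever $n\geq n_0$, $d\geq3$ and $p\leq(d-1)^{(1-\varepsilon)n}$.
\end{enumerate}
\end{theorem}

For the values of $t$ that Theorem \ref{thm:heights} leaves undecided, we have no simpler test than Theorem \ref{thm:walls}. They do not affect the following count.

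\begin{corollary}\label{cor:count}
Let $W(n,d)$ be the number of walls. Then
\begin{align*}
W(n,d)&=\frac{3}{2\pi^2}\,d^{2n+1}\Big(1+O_n\big(d^{-1/(8n+4)}\big)\Big)&&\text{for each }n\geq1,\\
W(n,d)&=(d-1)^{2n+o(n)}&&\text{as }n\to\infty,\text{ uniformly in }d\geq3.
\end{align*}
In particular, $\log W(n,d)\sim(2n+1)\log(d-1)$ as $n+d\to\infty$ with $d\geq3$.
\end{corollary}

We also measure the two extreme chambers. Let $t_1(n,d)$ be the smallest positive wall, and set $t_1(0,d)=\gcd(d,2)$.

\begin{corollary}\label{cor:extreme}
Let $n\geq1$, $d\geq2$ and $g=\gcd(d,n+2)$. Then
$$t_1(n,d)\geq\frac{2gd}{(n+2)d^{n+1}+ng},$$
and for fixed $n$ the ratio of the two sides tends to $1$ as $d\to\infty$. The largest wall smaller than $t_{n,d}$ is
$$t_{n,d}-\frac{n+2}{n+1}\cdot\frac{t_1(n-1,d)}{d-1+t_1(n-1,d)}.$$
\end{corollary}

To prove that a number is a wall one must exhibit a semistable pair. The Centroid Criterion of \cite{GMG} expresses semistability by the position of the point
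$$\mathcal O_t=\Big(\frac{d+t}{n+2},\ldots,\frac{d+t}{n+2}\Big)\in\RR^{n+2}$$
relative to a polytope, but it has to be checked in every coordinate system. We show that one system is enough when the coefficients are general. For non-empty sets $A$ and $B$ of monomials of degrees $d$ and $1$, identified with their exponent vectors, put
$$I(A,B)=\{t\in[0,t_{n,d}]\mid\mathcal O_t\in\Conv(A)+t\,\Conv(B)\}.$$

\begin{theorem}\label{thm:centroid}
Let $n\geq1$, $d\geq2$, and let the ground field have characteristic $0$. If the equations of $X$ and $H$ are general linear combinations of the monomials in $A$ and $B$ respectively, then $I(X,H)=I(A,B)$. Conversely, every non-empty interval of stability is of the form $I(A,B)$.
\end{theorem}

At $t=0$ the first assertion concerns hypersurfaces alone. For $d\geq3$ this case follows from the argument of Shibata \cite{Sh}, which combines results of Musta\c t\u a--Popa and Park on minimal exponents. For plane curves, Laza showed that log canonical pairs are semistable \cite[\S2]{La}. Our proof treats all $n$, $d$ and $t$ together by means of an explicit invariant modulo a prime. It is a polynomial of Hasse invariant type, of the kind studied by Beukers \cite{Be} and by Adolphson and Sperber \cite{AS}. Theorem \ref{thm:heights}(ii) rests on the classical method of equidistributing modular inverses with Kloosterman sums (see \cite{Shp}). In part (iii) we borrow the use of a table of digits from Brauer's work on addition chains \cite{Br}.

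\subsection{Conventions and notation}
The ground field $\KK$ is algebraically closed, $n\geq1$, $d\geq2$ and $G=\SL_{n+2}$. A coordinate system is a basis $x_0,\ldots,x_{n+1}$ of the space $V$ of linear forms. As in \cite{GMG}, $\Xi_k$ denotes the set of monomials of degree $k$, the equations of $X$ and $H$ are $F$ and $F'$, and $\mathcal X\subset\Xi_d$ and $\mathcal H\subset\Xi_1$ are the sets of monomials which occur in them. Deleting the exponent of $x_0$ is a bijection $m\mapsto\bar m$ from $\Xi_d$ to $\Delta_{n,d}$.

The $e_i$ are the standard basis vectors, $|v|$ is the sum of the entries of $v$, and $J$ is a square matrix of ones. Inequalities between vectors hold entry by entry. We write $\|\cdot\|$ for the Euclidean norm and for the operator norm, and $\tau$ for the number of divisors. To $t\in[0,t_{n,d}]$ we attach
\begin{equation}\label{eq:ab}
b=\frac{d+t}{n+2},\qquad a=b-t=d-(n+1)b=\frac{d}{n+2}\Big(1-\frac{t}{t_{n,d}}\Big),\qquad\gamma(t)=\frac ab.
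\end{equation}
The map $t\mapsto\gamma(t)$ is a decreasing bijection onto $[0,1]$, with inverse $t=\frac{d(1-\gamma)}{n+1+\gamma}$. For rational $t$ we put $\alpha=dq-(n+1)p$. Then $\gamma(t)=\alpha/p$ and $h=\alpha+p$.

\section{VGIT setting}\label{sec:setting}

We recall the numerical criterion in the form that we need; see \cite[Chapter 2]{MFK} and \cite[\S\S2--4]{GMG}. For non-empty $A\subset\Xi_d$ and $B\subset\Xi_1$, and for $r\in\RR^{n+2}$ with $|r|=0$, let
$$\mu_t(A,B,r)=\min_{m\in A}\langle m,r\rangle+t\min_{x_i\in B}r_i.$$
A pair is $t$-semistable if and only if $\mu_t(\mathcal X,\mathcal H,r)\leq0$ for all $r$ and all coordinate systems. By separation of convex sets,
$$\mathcal O_t\in\Conv(A)+t\,\Conv(B)\iff\mu_t(A,B,r)\leq0\text{ for all }r.$$
Taking $F'=x_0$ shows that no pair is semistable for $t>t_{n,d}$. Thus $I(X,H)$ is the intersection of the sets $I(\mathcal X,\mathcal H)$ over all coordinate systems.

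The two minima are linear on the cones of a rational fan that depends only on $n$ and $d$. So it suffices to let $r$ run through a fixed finite set $S$ of integer vectors. It follows that $I(X,H)$ is cut out of $[0,t_{n,d}]$ by finitely many of the affine inequalities $\mu_t(\mathcal X,\mathcal H,r)\leq0$.

A coordinate system and a vector $r$ define a filtration $V^{\geq c}=\mathrm{Span}\{x_i\mid r_i\geq c\}$, and hence a filtration of $\Sym^dV$. The two minima in $\mu_t(\mathcal X,\mathcal H,r)$ are the largest $c$ and $c'$ such that
\begin{equation}\label{eq:filt}
F\in(\Sym^dV)^{\geq c},\qquad F'\in V^{\geq c'}.
\end{equation}
They can therefore be computed in any basis adapted to the filtration.

\begin{lemma}\label{lem:onebasis}
If $I(X,H)\neq\emptyset$, then $I(X,H)=I(\mathcal X,\mathcal H)$ in some coordinate system.
\end{lemma}
\begin{proof}
At most two of the affine inequalities are needed to cut out $I(X,H)$. Each comes from a filtration of $V$, and any two filtrations have a common adapted basis. In that basis $I(\mathcal X,\mathcal H)\subset I(X,H)$. The other inclusion holds in every basis.
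\end{proof}

\begin{lemma}\label{lem:closed}
Let $t\in[0,t_{n,d}]\cap\QQ$, and regard $\mathcal R_{n,d}$ as a scheme over $\ZZ$. The $t$-unstable pairs are the geometric points of a closed subset.
\end{lemma}
\begin{proof}
For $r\in S$, the filtrations of type $r$ form a flag scheme, which is proper over $\ZZ$. Conditions \eqref{eq:filt} define a closed subset of its product with $\mathcal R_{n,d}$, whose image in $\mathcal R_{n,d}$ is closed. The unstable locus is the union of these images over $r\in S$ and over the finitely many pairs of weights $(c,c')$ with $c+tc'>0$.
\end{proof}

\section{Centroid Criterion for general pairs}\label{sec:centroid}

Let $\ell$ be a prime, and let $k,k'$ be integers with
\begin{equation}\label{eq:kk}
0\leq k'\leq\ell-1,\qquad dk+k'=(n+2)(\ell-1).
\end{equation}
Consider $F=\sum f_mx^m$ and $F'=\sum f'_ix_i$ with indeterminate coefficients. The coefficient of $x^\nu$ in $F^kF'^{\,k'}/(k!\,k'!)$ is
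\begin{equation}\label{eq:Phi}
\Phi_\nu=\sum\ \prod_{m\in\Xi_d}\frac{f_m^{k_m}}{k_m!}\ \prod_{i=0}^{n+1}\frac{(f'_i)^{k'_i}}{k'_i!}.
\end{equation}
Here the sum runs over the non-negative integers $k_m,k'_i$ such that $\sum k_m=k$, $\sum k'_i=k'$ and $\sum k_mm+\sum k'_ie_i=\nu$. Put $\nu_0=(\ell-1)\one$ and $\Phi=\Phi_{\nu_0}$. Note that $k$ may exceed $\ell$.

\begin{lemma}\label{lem:hasse}
The polynomial $\Phi$ has coefficients in $\ZZ_{(\ell)}$, and its reduction modulo $\ell$ is invariant under $G(\overline{\mathbb F}_\ell)$.
\end{lemma}
\begin{proof}
Fix $i\neq j$, and let $\nu_u=\nu_0+u(e_j-e_i)$ for $0\leq u\leq\ell-1$. The $j$-th entry of $\nu_u$ is less than $2\ell$, and the others are less than $\ell$. If a term of $\Phi_{\nu_u}$ had $k_m\geq\ell$, then $\ell m\leq\nu_u$, so that $m\leq e_j$. This is impossible because $d\geq2$. We also have $k'_i\leq k'<\ell$. Hence every $\Phi_{\nu_u}$ has coefficients in $\ZZ_{(\ell)}$.

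Substituting $x_j+sx_i$ for $x_j$ in $F$ and $F'$ turns $\Phi$ into
$$\sum_{u=0}^{\ell-1}\binom{\ell-1+u}{u}s^u\,\Phi_{\nu_u}.$$
For $1\leq u\leq\ell-1$ the binomial coefficient is divisible by $\ell$. So $\Phi$ is invariant modulo $\ell$ under the elementary matrices, and these generate $G(\overline{\mathbb F}_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centroid}]
The converse is Lemma \ref{lem:onebasis}, and the inclusion $I(X,H)\subset I(A,B)$ is clear. The endpoints of $I(A,B)$ are rational. It is thus enough to fix a rational $t\in I(A,B)$ and prove that the general pair is $t$-semistable.

There are non-negative rational numbers $c_m$ and $c'_i$, for $m\in A$ and $x_i\in B$, such that
$$\sum c_mm+\sum c'_ie_i=\one,\qquad\sum c_m=\frac1b,\qquad\sum c'_i=\frac tb.$$
Choose a prime $\ell$ congruent to $1$ modulo their common denominator. Put $k=(\ell-1)/b$ and $k'=tk$. These integers satisfy \eqref{eq:kk}, since $t\leq b$ by \eqref{eq:ab}.

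Distinct terms of \eqref{eq:Phi} are distinct monomials. The term with $k_m=(\ell-1)c_m$ and $k'_i=(\ell-1)c'_i$ has a coefficient which is a unit in $\ZZ_{(\ell)}$. Therefore there is a pair $(F,F')$ of non-zero forms over $\overline{\mathbb F}_\ell$, supported on $A$ and $B$, with $\Phi(F,F')\neq0$. By Lemma \ref{lem:hasse}, in any coordinate system some term of $\Phi$ is non-zero at this pair. Such a term shows that
$$(\ell-1)\one\in k\,\Conv(\mathcal X)+k'\,\Conv(\mathcal H).$$
Dividing by $k$ gives $t\in I(\mathcal X,\mathcal H)$. So the pair is $t$-semistable.

The pairs supported on $A$ and $B$ form a product of two projective spaces over $\ZZ$. This scheme is irreducible, and we have seen that it is not contained in the closed set of Lemma \ref{lem:closed}. Its generic point has characteristic $0$ and lies outside that set, as required.
\end{proof}

\begin{remark}
The first assertion of Theorem \ref{thm:centroid} fails in characteristic $\ell$. If $d=\ell$ and $A=\{x_0^d,\ldots,x_{n+1}^d\}$, then $0\in I(A,B)$, while $X$ is a multiple hyperplane.
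\end{remark}

\section{Walls in the space of stability conditions}\label{sec:walls}

Call an invertible matrix $E$ with rows in $\Delta_{n,d}$ \emph{admissible for $t$} if $c^TE=b\one^T$ for some $c\geq0$ with $|c|=1$. Equivalently, $\one^TE^{-1}\geq0$ and $\one^TE^{-1}\one=1/b$. A linearly independent subset of $\Delta_{n,d}$ can be completed to a basis with some of the $e_i$. So condition (ii) of Theorem \ref{thm:walls} holds if and only if there is an admissible matrix for $t$. This explains \eqref{eq:walls}.

In positive characteristic we use the following theorem of Kempf \cite[Theorem 3.4 and Corollary 3.5]{Ke}. If $v\neq0$ is an unstable vector in a representation of $G$, then there is a parabolic subgroup which contains the stabilizer of $v$ in $G(\KK)$, and in which every maximal torus contains a one-parameter subgroup that drives $v$ to $0$.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
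Clearly (iii) implies (i).

\emph{(i) implies (ii).} Condition (ii) holds at both ends of $[0,t_{n,d}]$. Take $de_1,\ldots,de_n$ and one more vector. This vector is $de_{n+1}$ for $t=t_{n,d}$. For $t=0$ it is $\frac d2e_{n+1}$ if $d$ is even, and $e_1+\frac{d-1}2e_{n+1}$ if $d$ is odd.

Let $t\in(0,t_{n,d})$ be an endpoint of $I(X,H)$. One of the finitely many inequalities which define $I(X,H)$ is non-constant and becomes an equality at $t$. So there are coordinates and a vector $r$ with $\mu_t(\mathcal X,\mathcal H,r)=0$ and $\min_{x_i\in\mathcal H}r_i\neq0$. Renumber the variables so that this minimum is attained at $x_0\in\mathcal H$. The basis $F',x_1,\ldots,x_{n+1}$ is adapted to the same filtration, so we may assume $F'=x_0$. Then
$$\min_{m\in\mathcal X}\langle m,r\rangle=-tr_0,\qquad r_0\neq0.$$
Since the pair is $t$-semistable, the point $\mathcal O_t-te_0=(a,b,\ldots,b)$ lies in $\Conv(\mathcal X)$. Its pairing with $r$ is $-tr_0$, so it lies in the convex hull of the monomials $m$ of weight $-tr_0$. These satisfy
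$$\sum_{i=1}^{n+1}(r_0-r_i)m_i=(d+t)r_0\neq0.$$
The vectors $\bar m$ therefore lie on an affine hyperplane that misses the origin. By Carath\'eodory's theorem, $b\one$ is in the convex hull of an affinely independent set of them, and such a set is linearly independent.

\emph{(ii) implies (iii).} Let $E$ be admissible for $t$; in particular $t$ is rational. Put $w=E^{-1}\one$ and $w_0=0$. Choose an integer $\kappa>0$ for which all the numbers
$$r_i=\kappa\big(1-(d+t)w_i\big),\qquad0\leq i\leq n+1,$$
are integers. Since $|w|=1/b$, we have $|r|=0$. Let $\lambda$ be the diagonal one-parameter subgroup with weights $r$. Let $U\subset\Sym^dV$ be its weight space of weight $-t\kappa$, and let $U'\subset V$ be that of weight $\kappa$. A pair with equations in $U\times U'$ has
$$\mu_s(\mathcal X,\mathcal H,\pm r)=\pm\kappa(s-t),$$
so $I(X,H)\subset\{t\}$. It remains to find a $t$-semistable pair in $U\times U'$.

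Let $A\subset\Xi_d$ correspond to the rows of $E$. Then $A\subset U$, $x_0\in U'$ and $t\in I(A,\{x_0\})$. In characteristic $0$, Theorem \ref{thm:centroid} completes the proof.

Suppose that $\KK$ has positive characteristic. By the case just proved, there is a $G$-invariant polynomial over $\QQ$, of bidegree $(k,tk)$ in $(F,F')$ for some $k>0$, whose restriction to $U\times U'$ is not zero. Scale the restriction so that its coefficients are coprime integers. It is invariant under the centralizer $Z$ of $\lambda$. This is the group of block diagonal matrices of determinant $1$, which is flat over $\ZZ$. Hence the reduction of our polynomial is a non-zero $Z$-invariant on $U\times U'$ over $\KK$.

Choose non-zero $F$ and $F'$ at which this invariant does not vanish, and let $v=F^{\otimes k}\otimes F'^{\,\otimes tk}$. No one-parameter subgroup of $Z$ drives $v$ to $0$. If $v$ were unstable for $G$, then Kempf's parabolic subgroup would contain $\lambda$, because $\lambda$ fixes $v$. A maximal torus of it containing $\lambda$ would lie in $Z$, which is a contradiction. So the pair is $t$-semistable.
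\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}(i)]
Let $E$ be admissible for $t$, and let
$$\sigma(E)=\one^T\mathrm{adj}(E)\one=\det(E+J)-\det E.$$
Since $\sigma(E)/\det E=q/p$, the integer vector $(\det E,\sigma(E))$ is a non-zero integer multiple of $(p,q)$. Therefore $h$ is at most the absolute value of
$$\Theta(E)=d\,\sigma(E)-n\det E.$$
The function $\Theta$ is affine in each row and vanishes when two rows coincide. As the rows range over the simplex with vertices $0,de_1,\ldots,de_{n+1}$, its absolute value thus attains its maximum when they are distinct vertices. Up to permutations of rows and columns, the matrix is then $\diag(d,\ldots,d,d)$ or $\diag(d,\ldots,d,0)$. In both cases $\Theta=d^{n+1}$. This proves the first bound.

For the second, let $w=E^{-1}\one$ and $\zeta=(\exp(2\pi\sqrt{-1}\,w_j))_j\in(\mathbb C^*)^{n+1}$. Let $Q$ be the order of $\zeta$. Since $|w|=q/p$, the number $p$ divides $Q$, so $\varphi(p)\leq\varphi(Q)$. We may assume $Q>1$. The $\varphi(Q)$ generators of the group generated by $\zeta$ belong to the finite group
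$$\{z\in(\mathbb C^*)^{n+1}\mid z^v=1\text{ for every row }v\text{ of }E\},$$
and they all have the same set $N=\{j\mid z_j\neq1\}$. Substitute $z_j=1+1/y_j$ for $j\in N$. The generators become isolated solutions in $\mathbb C^N$ of the $n+1$ equations
$$\prod_{j\in N}(y_j+1)^{v_j}-\prod_{j\in N}y_j^{v_j}=0.$$
The leading terms cancel, so these equations have degree at most $d-1$. By B\'ezout's theorem \cite[Example 12.3.1]{Fu}, the number of isolated solutions is at most the product of the degrees of the non-zero equations. Hence $\varphi(Q)\leq(d-1)^{n+1}$.
\end{proof}

The parameter $\gamma$ of \eqref{eq:ab} is the convenient one for comparing different dimensions.

\begin{definition}\label{def:Gamma}
Fix $d$. For $k\geq1$, let $\Gamma_k$ be the set of $\gamma\in[0,1]$ for which
$$(\gamma,1,\ldots,1)=\sum c_mm\in\RR^{k+1},\qquad c_m\geq0,$$
where $m$ runs through some monomials of degree $d$ in $x_0,\ldots,x_k$ whose vectors $\bar m$ are linearly independent.
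\end{definition}

The set $\Gamma_k$ is finite and contains $0$. Adding the monomial $x_{k+1}^d$ shows that $\Gamma_k\subset\Gamma_{k+1}$. By Theorem \ref{thm:walls}, $t$ is a wall if and only if $\gamma(t)\in\Gamma_{n+1}$.

\begin{lemma}\label{lem:last}
Let $\gamma'$ be the largest element of $\Gamma_k\setminus\{1\}$. The smallest positive element of $\Gamma_{k+1}$ is $(1-\gamma')/(d-1)$.
\end{lemma}
\begin{proof}
In an expression for $\gamma'$, rename $x_0$ as $x_{k+1}$, and add the monomial $x_0x_{k+1}^{d-1}$ with coefficient $(1-\gamma')/(d-1)$. This shows that $(1-\gamma')/(d-1)\in\Gamma_{k+1}$.

Conversely, take an expression for a positive $\gamma\in\Gamma_{k+1}$. Write $\one=\sum c_m\bar m=y+u$, where $u$ collects the monomials divisible by $x_0$. Then $u\geq0$ and $|u|\leq(d-1)\gamma$. It suffices to prove that $1-\gamma'\leq|u|$, and we may assume $|u|\leq1$.

By linear independence, $\one$ is not in the cone generated by the vectors $\bar m$ that make up $y$. Choose a linear function $\phi$ that is non-negative on them and has $\phi(\one)<0$. Let $\mathcal C$ be the cone generated by all the monomials of degree $d$ in $x_1,\ldots,x_{k+1}$ on which $\phi\geq0$. Thus $y\in\mathcal C$ and $\one\notin\mathcal C$. Choose $i$ with $\phi(e_i)$ minimal. Substituting $x_j$ for $x_i$ maps $\mathcal C$ into itself, so $y+y_i(e_j-e_i)\in\mathcal C$ for all $j$. As $\sum_{j\neq i}u_j\leq y_i$, convexity gives
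$$\one-|u|e_i=y+\sum_{j\neq i}u_j(e_j-e_i)\in\mathcal C.$$

Let $s\in(0,|u|]$ be minimal with $\one-se_i\in\mathcal C$. One of the linear inequalities $\psi\geq0$ that define $\mathcal C$ is an equality at this point and has $\psi(e_i)\neq0$. So $\one-se_i$ is a non-negative combination of linearly independent monomials in $\ker\psi$, and they remain independent when the $i$-th exponent is deleted. Letting $x_i$ play the role of $x_0$, we get $1-s\in\Gamma_k$. Hence $1-\gamma'\leq s\leq|u|$.
\end{proof}

\section{Families of walls in large degree}\label{sec:degree}

We first write down a real matrix with the properties of an admissible one. We then approximate it by an integer matrix, one row and one column at a time, while prescribing the leading principal minors. Each step uses the following lemma.

\begin{lemma}\label{lem:kloosterman}
Let $k\geq1$ and $C\geq1$, and let $\Lambda$ be large enough in terms of $k$ and $C$. Let $M$ be an invertible $k\times k$ matrix with integer entries, such that $\|M\|\leq C\Lambda$, $\|M^{-1}\|\leq C/\Lambda$, and the cokernel of $M$ is cyclic of order $Q$. Let $Q'$ be an integer prime to $Q$. Then, for any real row vector $y_*$ and column vector $z_*$, there are integer vectors $y$ and $z$ with
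$$\|y-y_*\|,\ \|z-z_*\|\leq C\Lambda^{1-1/(4k+2)},\qquad yM^{-1}z+\frac{Q'}{Q}\in\ZZ.$$
\end{lemma}
\begin{proof}
The formula $yM^{-1}z$ defines a perfect pairing of the cyclic groups $\ZZ^k/\ZZ^kM$ and $\ZZ^k/M\ZZ^k$ with values in $\QQ/\ZZ$. Choose generators $y_0$ and $z_0$ whose pairing is $-Q'/Q$. For $u\in(\ZZ/Q)^*$, with inverse $\bar u$, let
$$\omega_u=(uy_0M^{-1},\ \bar uM^{-1}z_0)\in(\RR/\ZZ)^{2k}.$$
Put $\eta=\Lambda^{-1/(4k+2)}$. It suffices to find an $\omega_u$ within distance $\eta$ of $\omega_*=(y_*M^{-1},M^{-1}z_*)$. Indeed, the nearest lift of $\omega_u$ then has the form $(yM^{-1},M^{-1}z)$, with $y$ in the class of $uy_0$ and $z$ in the class of $\bar uz_0$.

Let $\nu=(\nu',\nu'')\in\ZZ^{2k}$ be non-zero, with $\nu'$ a column and $\nu''$ a row. Then $\sum_u\exp(2\pi\sqrt{-1}\langle\nu,\omega_u\rangle)$ is the Kloosterman sum $\mathrm{Kl}(j',j'';Q)$, where $j'=Qy_0M^{-1}\nu'$ and $j''=Q\nu''M^{-1}z_0$. With $s=Q/\gcd(j',j'',Q)$, the Weil bound \cite[Corollary 11.12]{IK} states that its absolute value is at most
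$$\tau(Q)\gcd(j',j'',Q)^{1/2}Q^{1/2}=\tau(Q)\,Q\,s^{-1/2}.$$
Since $y_0$ and $z_0$ are generators and the pairing is perfect, $sM^{-1}\nu'$ and $s\nu''M^{-1}$ are integer vectors. One of them is non-zero, so $s\geq\Lambda/(C\|\nu\|)$. Moreover $Q\leq(C\Lambda)^k$, so $\tau(Q)Q/\varphi(Q)=O(\Lambda^\varepsilon)$ for any fixed $\varepsilon>0$. Therefore
$$\frac1{\varphi(Q)}\sum_u\exp(2\pi\sqrt{-1}\langle\nu,\omega_u\rangle)=O\big(\Lambda^{\varepsilon-1/2}\|\nu\|^{1/2}\big).$$

Fix a smooth function $\psi\geq0$ of integral $1$, supported in the unit ball of $\RR^{2k}$. Periodize $\eta^{-2k}\psi((\,\cdot-\omega_*)/\eta)$ and expand it in a Fourier series. Its average over the points $\omega_u$ is
$$1+O\Big(\Lambda^{\varepsilon-1/2}\sum_{\nu\neq0}\frac{\|\nu\|^{1/2}}{(1+\eta\|\nu\|)^{2k+1}}\Big)
=1+O\big(\Lambda^{\varepsilon-1/2}\eta^{-2k-1/2}\big).$$
The error term is $O(\Lambda^{\varepsilon-1/(8k+4)})$. Taking $\varepsilon<1/(8k+4)$, we see that the average is positive for large $\Lambda$.
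\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}(ii)]
All implied constants depend only on $n$, and not on the choice of $C_n$. Put
$$\delta=\frac1{4n+2},\qquad\theta=\Big(\frac h{d^{n+1}}\Big)^{1/n},\qquad\Lambda=\theta d,\qquad\rho=\frac b{d-nb}\in\Big[\frac12,1\Big].$$
Then
\begin{equation}\label{eq:scale}
\Lambda^n(1+n\rho)=q,\qquad\frac\rho{1+n\rho}=\frac bd.
\end{equation}
The hypothesis gives $\theta<1$. Since $1-\theta\geq(1-\theta^n)/n$, it also gives, by \eqref{eq:ab},
\begin{equation}\label{eq:margin}
(1-\theta)a\geq\frac{C_n}{n(n+2)}\,d^{1-\delta}.
\end{equation}
In Steps 1--3 we assume that $q$, and hence $\Lambda$, is large, say $q>q_0(n)$.

\emph{Step 1: the real matrix.} Let
$$E_*=\Lambda\,\diag(1,\ldots,1,\rho)+(1-\theta)bJ.$$
Its entries are at least $(1-\theta)a$. Its row sums are at most
$$\theta d+(1-\theta)(n+1)b=d-(1-\theta)a.$$
Let $P=\left(\begin{smallmatrix}I_n&-\one\\0&1\end{smallmatrix}\right)$, so that $P\one=e_{n+1}$, and put
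$$R=PE_*P^T=\begin{pmatrix}\Lambda(I_n+\rho J)&-\Lambda\rho\one\\-\Lambda\rho\one^T&\Lambda\rho+(1-\theta)b\end{pmatrix}.$$
Let $R_k$ be its leading $k\times k$ block. For $k\leq n$ the symmetric matrix $R_k$ has eigenvalues in $[\Lambda,(n+1)\Lambda]$ and determinant $\Lambda^k(1+k\rho)$. By \eqref{eq:scale},
$$\det R_n=q,\qquad\frac{\det R}{\det R_n}=\frac{\Lambda\rho}{1+n\rho}+(1-\theta)b=b.$$
Thus $\det R=p$.

\emph{Step 2: the approximation.} Set $q_{n+1}=p$ and $q_n=q$. For $k=n-1,\ldots,1$ in turn, choose an integer $q_k=\det R_k+O(\Lambda^{1/2})$ prime to $q_{k+1}$. This is possible because an interval of length $Y$ contains $Y\varphi(Q)/Q+O(\tau(Q))$ integers prime to $Q$, and here $Q=q_{k+1}=O(\Lambda^n)$. For $1\leq k\leq n$ we then have
\begin{equation}\label{eq:ratios}
\frac{q_{k+1}}{q_k}=\frac{\det R_{k+1}}{\det R_k}+O(\Lambda^{1/2}),
\end{equation}
with no error when $k=n$.

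We claim that for $1\leq k\leq n+1$ there is an integer matrix $M_k=R_k+O(\Lambda^{1-\delta})$ with determinant $q_k$ and cyclic cokernel. Take $M_1=(q_1)$. Given $M_k$ with $k\leq n$, write
$$R_{k+1}=\begin{pmatrix}R_k&z_*\\y_*&w_*\end{pmatrix},\qquad w_*=y_*R_k^{-1}z_*+\frac{\det R_{k+1}}{\det R_k}.$$
We have $y_*,z_*=O(\Lambda)$ and $M_k^{-1}=R_k^{-1}+O(\Lambda^{-1-\delta})$. Lemma \ref{lem:kloosterman} provides integer vectors $y=y_*+O(\Lambda^{1-\delta})$ and $z=z_*+O(\Lambda^{1-\delta})$ for which
$$w=yM_k^{-1}z+\frac{q_{k+1}}{q_k}$$
is an integer. By \eqref{eq:ratios}, $w=w_*+O(\Lambda^{1-\delta})$. The matrix $M_{k+1}=\left(\begin{smallmatrix}M_k&z\\y&w\end{smallmatrix}\right)$ has determinant $q_{k+1}$. It has a $k\times k$ minor $q_k$ prime to $q_{k+1}$, so its cokernel is cyclic. This proves the claim.

\emph{Step 3: admissibility.} The integer matrix
$$E=P^{-1}M_{n+1}(P^T)^{-1}=E_*+O(\Lambda^{1-\delta})$$
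has determinant $p\neq0$. Since $\Lambda\leq d$, Step 1 and \eqref{eq:margin} show that its rows lie in $\Delta_{n,d}$ if $C_n$ is large. Moreover,
$$\det(E-bJ)=\det(M_{n+1}-be_{n+1}e_{n+1}^T)=p-bq=0.$$
So there is a unit vector $c$ with $c^T(E-bJ)=0$. We have
$$\Lambda^{-1}(E-bJ)=\diag(1,\ldots,1,\rho)-\frac\rho{1+n\rho}J+O(\Lambda^{-\delta}).$$
The main term is a symmetric matrix whose kernel is the line spanned by $(\rho,\ldots,\rho,1)^T$. As $\rho$ stays in the compact set $[\frac12,1]$, the vector $c$ is close to this line when $\Lambda$ is large. Its entries are then non-zero and of the same sign. Rescaling so that $|c|=1$ gives $c\geq0$ and $c^TE=b\one^T$. Hence $E$ is admissible for $t$.

\emph{Step 4: bounded denominators.} Suppose $q\leq q_0(n)$. If $C_n$ is large, then \eqref{eq:margin} gives $b\geq a\geq q+n+1$. If $q=1$, then $b\one$ itself lies in $\Delta_{n,d}$. Otherwise let $u=p-q\lfloor b\rfloor$, so that $0<u<q$, and put
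$$v=\lfloor b\rfloor\one+ue_1,\qquad v'=(\lfloor b\rfloor+1)\one-(q-u)e_1.$$
These vectors lie in $\Delta_{n,d}$, and $(q-u)v+uv'=p\one$. They are independent, because their span contains $\one$ and $e_1$. In both cases $t$ is a wall by Theorem \ref{thm:walls}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extreme}]
Let $t>0$ be a wall. The integer $qt=(n+2)p-dq$ is a positive multiple of $g$. By Theorem \ref{thm:heights}(i),
$$d^{n+1}\geq h=\frac{q(2d-nt)}{n+2}\geq\frac{g(2d-nt)}{(n+2)t}.$$
This rearranges to the stated bound.

Conversely, fix $\varepsilon\in(0,1)$. The integer solutions $(p,q)$ of $(n+2)p-dq=g$ are coprime, and $q$ runs through a residue class modulo $(n+2)/g$. Take the largest such $q\leq(1-\varepsilon)\frac{n+2}2d^n$. Then $t=g/q$ has height at most $(1-\varepsilon)d^{n+1}$, and $t/t_{n,d}\to0$ as $d\to\infty$. By Theorem \ref{thm:heights}(ii), $t$ is a wall for large $d$. Letting $\varepsilon\to0$ gives the asymptotic statement.

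Finally, let $t'=t_1(n-1,d)$. The largest element $\gamma'$ of $\Gamma_n\setminus\{1\}$ satisfies
$$1-\gamma'=\frac{(n+1)t'}{d+t'}.$$
For $n\geq2$ this follows from \eqref{eq:ab}. For $n=1$ it follows from $\Gamma_1=\{j/(d-j)\mid j\in\ZZ,\ 0\leq j\leq d/2\}$. By Lemma \ref{lem:last}, the largest wall $t<t_{n,d}$ has $\gamma(t)=(1-\gamma')/(d-1)$. Hence
\[t_{n,d}-t=\frac{n+2}{n+1}\cdot\frac{d\,\gamma(t)}{n+1+\gamma(t)}=\frac{n+2}{n+1}\cdot\frac{t'}{d-1+t'}.\qedhere\]
\end{proof}

\section{Families of walls in large dimension}\label{sec:dimension}

In this section $d\geq3$, and implied constants are absolute unless a subscript says otherwise. We must place a given fraction $\alpha/p\in[0,1]$ in $\Gamma_k$ with $k$ close to $\log_{d-1}p$. To do so, we read the equations of Definition \ref{def:Gamma} as a computation.

A \emph{network} is a finite set of variables different from $x_0$, called \emph{nodes}, together with a monomial
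$$m_y=y^ez_1^{u_1}\cdots z_l^{u_l},\qquad e\geq1,$$
of degree $d$ for each node $y$. Each $z_i$ is either $x_0$ or a node different from $y$. Given coefficients $c_y$, call $\xi_y=1-ec_y$ the \emph{load} of $y$, and say that $y$ sends the \emph{signal}
$$u_ic_y=\frac{u_i(1-\xi_y)}e$$
to $z_i$. The equation $\sum c_ym_y=(\gamma,1,\ldots,1)$ says that the load of each node is the sum of the signals it receives, and that $\gamma$ is the sum of the signals received by $x_0$.

The equations at the nodes form a square linear system. Suppose that it has a unique solution, and that $\gamma$ and all the loads lie in $[0,1]$. Then the $\bar m_y$ are linearly independent and $c_y\geq0$. So $\gamma\in\Gamma_k$, where $k$ is the number of nodes. We say that the network \emph{realizes} $\gamma$.

A \emph{circuit} is a part of a network, with some incoming signals (inputs) and some outgoing signals (outputs), whose equations determine its loads uniquely as affine functions of the inputs. It is \emph{valid} at given inputs if its loads lie in $[0,1]$. Circuits are composed by using outputs of one as inputs of the next. We need three kinds of nodes.

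\begin{enumerate}[(a)]
\item A \emph{drain} has monomial $y^d$ and sends nothing. Every output that we do not use is sent to a new drain.
\item A \emph{splitter} has monomial $y^ez_1^ez_2^ez_3^{u_3}z_4^{u_4}$, where $e=\lfloor d/3\rfloor$, $u_3,u_4\in\{0,1\}$, and $z_3,z_4$ are new drains. With load $\xi$, it has two outputs equal to $1-\xi$.
\item Let $2\leq\beta\leq d-1$ be an integer, $j=\lfloor d/(\beta+1)\rfloor$ and $u=d-(\beta+1)j\leq\beta$. A \emph{divider} has monomial $y^{\beta j}z_1^jz_2^u$, where $z_2$ is a drain. With load $\xi\in[0,1]$, it sends
$$f(\xi)=\frac{1-\xi}\beta\in\Big[0,\frac12\Big]$$
to $z_1$, and at most $1/j$ to $z_2$. So $j$ dividers can share one drain. If $\beta=d-1$, then $u=0$ and no drain is needed.
\end{enumerate}

Signals sent to the same node are added, and a node that receives nothing has load $0$. With $O(1)$ splitters and drains we can therefore produce the constant $0$, duplicate a signal, and compute each of
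$$1-\xi,\qquad\xi+\xi',\qquad\xi-\xi'=1-\big((1-\xi)+\xi'\big).$$
These circuits are valid whenever their inputs and outputs lie in $[0,1]$.

\begin{lemma}\label{lem:feedback}
Suppose that a circuit with $k$ nodes has one input $\gamma$ and one non-constant output $\Psi(\gamma)$. Suppose that it is valid at $\gamma_0\in[0,1]$ and that $\Psi(\gamma_0)=0$. Then $\gamma_0$ is realized by a network with $k+O(1)$ nodes, in which $x_0$ receives a single signal.
\end{lemma}
\begin{proof}
Take a new splitter $y$ and call its load $\gamma$. With $O(1)$ further nodes, produce three signals equal to $\gamma$. Send the first to $x_0$, and use the second as the input of the circuit. Send the third, and also the output of the circuit, to $y$. The equations at the nodes other than $y$ determine all the loads in terms of $\gamma$. The equation at $y$ is $\gamma=\gamma+\Psi(\gamma)$, whose only solution is $\gamma_0$. At this solution all the loads lie in $[0,1]$.
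\end{proof}

Apply the lemma to $\Psi(\gamma)=\gamma-f(\gamma)$, and regard the signal sent to $x_0$ as an output. We obtain a valid circuit with $O(1)$ nodes and no inputs, whose output is the fixed point $1/(\beta+1)$ of $f$.

\begin{proof}[Proof of Theorem \ref{thm:heights}(iii)]
We may assume $\varepsilon<1$. Let $\kappa\geq3$ be an odd integer, to be chosen in terms of $\varepsilon$. Choose $d_0\geq4\kappa$, depending only on $\kappa$, such that $\lfloor d/(2\kappa)\rfloor\geq(d-1)^{1-1/\kappa}$ for all $d\geq d_0$. Set
$$(\beta,s,\omega)=\begin{cases}\big(d-1,\ \kappa,\ (d-1)^{-\kappa-1}\big)&\text{if }d<d_0,\\[2pt]
\big(\lfloor d/(2\kappa)\rfloor,\ 1,\ 1/\lceil d/2\rceil\big)&\text{if }d\geq d_0,\end{cases}$$
and let $D=\beta^s$. In both cases $s$ is odd, $2\leq\beta\leq d-1$ and $\omega D\leq\frac12$.

Let $K=\lceil\log_Dp\rceil+2$. The $D^K$ sums $\sum_{k=0}^{K-1}u_k(-D)^k$ with integer digits $0\leq u_k<D$ are distinct modulo $D^K$. The largest and the smallest differ by $D^K-1$. So they fill an interval of integers, and this interval contains $[-D^{K-2},D^{K-2}]$. Since $0\leq\alpha\leq p$, we can write
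$$-\alpha=\sum_{k=0}^{K-1}u_k(-D)^k,\qquad p-\alpha=\sum_{k=0}^{K-1}u'_k(-D)^k,\qquad0\leq u_k,u'_k<D.$$
For $\gamma\in[0,1]$ define
\begin{equation}\label{eq:horner}
\xi_0=\frac1{\beta+1},\qquad\xi_{k+1}=f^s(\xi_k)+\omega u_k(1-\gamma)+\omega u'_k\gamma,
\end{equation}
where $f^s$ is the $s$-th iterate of $f$. All the $\xi_k$ lie in $[0,1]$. Since $f^s(\xi)-\xi_0=(\xi-\xi_0)/(-D)$, we have
$$\Psi(\gamma):=\xi_K-\xi_0=\omega(-D)^{1-K}(p\gamma-\alpha).$$

We build a circuit with output $\Psi$ that is valid at $\alpha/p$. Take a chain of $Ks$ dividers, each sending its output to the next, and send $\xi_0$ to the first. Let $y_k$ be the node that receives the output of the $(k+1)s$-th divider. For $k=K-1$ this is the first node of a circuit that subtracts $\xi_0$. Send the signals $\omega u_k(1-\gamma)$ and $\omega u'_k\gamma$ to $y_k$. By \eqref{eq:horner}, the load of $y_k$ is $\xi_{k+1}$. The final subtraction is valid at $\alpha/p$, where its output is $0$. It remains to supply these $2K$ signals and the drains of the dividers.

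\emph{Case $d<d_0$.} The dividers need no drains. As $\kappa+1$ is even, we have $\omega\xi=f^{\kappa+1}(\xi)-f^{\kappa+1}(0)$. Use this to compute $\omega\gamma$ and $\omega(1-\gamma)$. By repeated addition, form the table of all the signals $u\omega\gamma$ and $u\omega(1-\gamma)$ with $0\leq u<D$. They lie in $[0,\frac12]$, and the table takes $O_\kappa(1)$ nodes. Each of the $2K$ signals is then obtained by duplicating an entry of the table. This takes $O(K)=O(Ks/\kappa)$ nodes.

\emph{Case $d\geq d_0$.} Here $\lfloor d/(\beta+1)\rfloor\geq\kappa$, so $\lceil K/\kappa\rceil$ drains serve all the dividers. Split the indices $k$ into $\lceil K/\kappa\rceil$ blocks of size at most $\kappa$, and let $e=\lceil d/2\rceil$. For each block take a node $y$ which receives a copy of $\gamma$ and has monomial
$$y^ez^u\prod_{k\text{ in the block}}y_k^{u_k},\qquad u=d-e-\sum_{k\text{ in the block}}u_k,$$
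where $z$ is a new drain. The last sum is at most $\kappa\beta\leq d/2$, so $0\leq u\leq e$. This node sends $\omega u_k(1-\gamma)$ to $y_k$ and at most $1$ to its drain. A second such node, with load $1-\gamma$ and exponents $u'_k$, supplies the signals $\omega u'_k\gamma$. Altogether this takes $O(K/\kappa+1)$ nodes.

In both cases Lemma \ref{lem:feedback} realizes $\gamma(t)=\alpha/p$ with at most
$$\big(1+O(1/\kappa)\big)Ks+O_\kappa(1)$$
nodes. By the hypothesis on $p$,
$$Ks\leq\log_\beta p+3\kappa\leq\frac{(1-\varepsilon)n}{1-1/\kappa}+3\kappa.$$
Choose $\kappa$ large in terms of $\varepsilon$, and then $n_0$ large in terms of $\varepsilon$ and $\kappa$. For $n\geq n_0$ the number of nodes is at most $n+1$. Hence $\gamma(t)\in\Gamma_{n+1}$, and $t$ is a wall.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The rational numbers $t\in[0,t_{n,d}]$ correspond bijectively to the primitive vectors $(\alpha,p)$ with $0\leq\alpha\leq p$ in the lattice
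$$L=\{(\alpha,p)\in\ZZ^2\mid\alpha+(n+1)p\equiv0\bmod d\}.$$
For $0\leq\eta<1$ and $Y\geq2$, consider the triangle $T(\eta,Y)$ given by $\eta p\leq\alpha\leq p$ and $\alpha+p\leq Y$. Its area is $\mathcal A=\frac{1-\eta}{1+\eta}\cdot\frac{Y^2}4$. Counting along the lines on which $p$ is constant, we find that it contains $\mathcal A/(dk^2)+O(Y/k)$ non-zero points of $kL$ for $k\leq Y$, and none for $k>Y$. By M\"obius inversion, it contains
$$\frac3{2\pi^2}\cdot\frac{1-\eta}{1+\eta}\cdot\frac{Y^2}d+O(Y\log Y)$$
primitive vectors of $L$.

By Theorem \ref{thm:heights}(i), every wall gives a point of $T(0,d^{n+1})$. For the converse, note that
$$1-\frac t{t_{n,d}}=\frac{(n+2)\alpha}{\alpha+(n+1)p}\geq\frac\alpha p.$$
Take $\eta=C_n^{1/2}d^{-1/(8n+4)}$, with $d$ large. By Theorem \ref{thm:heights}(ii), every primitive vector in $T(\eta,(1-\eta)d^{n+1})$ gives a wall. This proves the first formula.

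For the second, fix $\varepsilon\in(0,1)$ and let $n\geq n_0$. If $\gamma(t)$ is rational with denominator $p'$, then $1/b=(n+1+\gamma(t))/d$ shows that $p$ divides $dp'$. So by Theorem \ref{thm:heights}(iii), every fraction in $[0,1]$ with denominator at most $(d-1)^{(1-\varepsilon)n}/d$ equals $\gamma(t)$ for a wall $t$. As $d\leq(d-1)^2$, there is an absolute constant $c>0$ with
$$W(n,d)\geq c\,(d-1)^{2(1-\varepsilon)n-4}.$$
On the other hand, $p=O_\varepsilon(\varphi(p)^{1+\varepsilon})$, and a wall is determined by the integers $0\leq\alpha\leq p$. Theorem \ref{thm:heights}(i) thus gives
$$W(n,d)=O_\varepsilon\big((d-1)^{2(1+\varepsilon)(n+1)}\big).$$
Since $d-1\geq2$, these two bounds prove the second formula. The last assertion follows from the first formula when $n$ is bounded, and from the second when $n\to\infty$.
\end{proof}

\section{A method to list the walls}\label{sec:method}

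For given $n$ and $d$, the walls and the intervals of stability can be found without any analysis of singularities.

\begin{enumerate}[1.]
\item Run through the invertible matrices $E$ with rows in $\Delta_{n,d}$, up to permutations of rows and columns. Keep those for which the column sums of $E^{-1}$ are non-negative.
\item For each of them compute $t=(n+2)/(\one^TE^{-1}\one)-d$. The values in $[0,t_{n,d}]$ are exactly the walls (Theorem \ref{thm:walls}).
\item In characteristic $0$, take a general combination $F$ of the monomials given by the rows of $E$, and take $F'=x_0$. This pair is semistable at $t$ and at no other value.
\item In characteristic $0$, the non-empty intervals of stability are the non-empty sets $I(A,B)$ (Theorem \ref{thm:centroid}). Their endpoints are found by linear programming.
\end{enumerate}

For plane curves the first two steps can be carried out in closed form. It suffices to take two monomials on opposite sides of the diagonal, say with $x_0$-exponents $i$ and $j$. The walls are the numbers
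$$t=\frac12\Big(d-3\,\frac{vi+uj}{u+v}\Big)\geq0,$$
where the integers $i,j\geq0$, $0<u\leq d-i$ and $0<v\leq d-j$ satisfy $u+i\equiv v+j\equiv d\pmod2$. For $d=3$ we get $0,\frac35,1,\frac32$, as in \cite[\S2]{La}, and the bound on $t_1$ in Corollary \ref{cor:extreme} is an equality. The same corollary then gives $\frac9{13}$ as the last interior wall for cubic surfaces, in agreement with \cite{GMG2}.

\end{document}
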